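\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\cat}{\mathcal{C}}
\newcommand{\zeros}{\mathcal{Z}}
\newcommand{\tort}{\mathcal{T}}
\newcommand{\torf}{\mathcal{F}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\T}{\mathsf{T}}

\begin{document}

\title[Central Extensions for non-pointed Torsion Theories]{Central Extensions for non-pointed Torsion Theories: a short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Cappelletti and Montoli that, for suitable non-pointed torsion theories, the central and the normal extensions are the effective descent morphisms with torsion-free kernel. We show directly that having a torsion-free kernel is preserved and reflected by arbitrary pullbacks, without using the admissibility of the Galois structure. We also prove that one of the hypotheses of the theorem follows from the others, and we describe an example showing that a second one cannot be omitted.
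\end{abstract}

\maketitle

\section{Introduction}

Torsion theories go back to Dickson's work on abelian categories \cite{Dickson}, and their theory for homological categories was developed in \cite{BG}. The reflection onto the torsion-free objects determines a Galois structure in the sense of \cite{Janelidze}, and one would like to recognize its central extensions. Everaert and Gran did so in \cite{EG} for protoadditive reflectors: an effective descent morphism is central, or equivalently normal, exactly when its kernel is torsion-free.

Torsion theories also make sense when the zero object is replaced by a class $\zeros$ of objects \cite{FFG}. For the classes of zero objects introduced in \cite{CM0}, Cappelletti and Montoli extended the result of Everaert and Gran to Barr-exact protomodular categories, under three conditions called (S), (M') and (P) \cite[Theorem 4.17]{CM1}. The theorem is recalled with the same hypotheses in \cite{CM2}, and we know of no proof other than the original one.

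The obstacle in the non-pointed case is that the kernel of an arrow changes when the arrow is pulled back, a point also stressed in \cite{MM}. One therefore has to show that torsion-freeness of the kernel passes from a pullback to the original arrow. In \cite{CM1} this takes three steps. First, $\zeros$-cokernels are described by means of pushouts and maximum quotients in $\zeros$. Next, this description is combined with (M'), (S) and a theorem of Bourn on pullbacks that are pushouts, to prove that the reflection is semi-left exact \cite[Proposition 4.15]{CM1}. Finally, the required property is deduced from semi-left exactness and the fact that pullbacks reflect monomorphisms in a protomodular category \cite[Lemma 4.11]{CM1}.

The purpose of this note is to replace these three steps by a single application of Condition (S). We cover the torsion part of the kernel by a torsion object which maps into the kernel of the pullback. If the latter kernel is torsion-free, this map is null, and then so is the inclusion of the torsion part. The argument works in any regular category, and it uses neither (M'), nor pushouts, nor semi-left exactness, nor protomodularity. The rest of the proof, namely the comparison of kernels and the treatment of split epimorphisms, follows \cite{EG, CM1}. We include it in full, and the proof takes no result of those papers for granted.

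Section \ref{preliminaries} contains the definitions and their first consequences. The theorem is proved in Section \ref{central}. Section \ref{conditions}, which is not needed for the proof, discusses the roles of Conditions (M') and (S).

\section{Preliminaries} \label{preliminaries}

Throughout, $\cat$ is a regular category (in particular, it has finite limits) with a \emph{class $\zeros$ of zero objects} \cite{CM0}. This means that $\zeros$ is a full, replete, posetal, coreflective subcategory, that the components $\varepsilon_A \colon \Z(A) \to A$ of the counit are monomorphisms, and that the coreflector $\Z$ inverts monomorphisms.

We call an arrow \emph{null} if it factors through an object of $\zeros$ or, equivalently, through the counit at its codomain. The \emph{$\zeros$-kernel} of $f \colon A \to B$ is the universal arrow into $A$ whose composite with $f$ is null. It is therefore the projection onto $A$ of the pullback
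\[ K[f] = \Z(B) \times_B A. \]
Dually, $q$ is a \emph{$\zeros$-cokernel} of $k$ if $qk$ is null and every $u$ with $uk$ null factors uniquely through $q$.

\begin{defi}[\cite{FFG, CM1}]
A \emph{torsion theory} in $\cat$ is a pair $(\tort, \torf)$ of full, replete subcategories with $\tort \cap \torf = \zeros$, such that all arrows from objects of $\tort$ to objects of $\torf$ are null, and every object $A$ fits into a sequence
\[ \T(A) \xrightarrow{\ t_A\ } A \xrightarrow{\ \eta_A\ } \F(A) \]
where $\T(A) \in \tort$, $\F(A) \in \torf$, $t_A$ is a $\zeros$-kernel of $\eta_A$, and $\eta_A$ is a $\zeros$-cokernel of $t_A$.
\end{defi}

We fix a torsion theory $(\tort, \torf)$. The following facts are known (see \cite{CM0, FFG, CM1}), and each comes straight from the definitions.

\begin{lem} \label{basic}
\leavevmode
\begin{itemize}
\item[(a)] Every arrow with codomain in $\zeros$ is a regular epimorphism.
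\item[(b)] If $uq$ is null and $q$ is a regular epimorphism, then $u$ is null.
\item[(c)] $\torf$ is reflective, with unit $\eta$. In particular, it is closed under limits.
\item[(d)] If $T \in \tort$, then $\F(T) \in \zeros$.
\item[(e)] If $t_A$ is null, then $A \in \torf$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $m \colon I \to Z$ be the image of such an arrow. Since $m \varepsilon_I = \varepsilon_Z \Z(m)$ is invertible, so is the monomorphism $m$.

(b) Regular epimorphisms are orthogonal to the monomorphisms $\varepsilon_A$.

(c) For $u \colon A \to F$ with $F \in \torf$, the arrow $ut_A$ is null, so $u$ factors uniquely through $\eta_A$.

(d) Being null, $\eta_T$ factors through the subobject $\Z(\F(T))$ of $\F(T)$. This subobject lies in $\torf$, so $\varepsilon_{\F(T)}$ has a section by (c), and it is invertible.

(e) The identity of $A$ factors through the epimorphism $\eta_A$, which is then invertible.
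\end{proof}

\begin{defi}[\cite{CM1}]
We consider the following conditions on $(\tort, \torf)$.
\begin{itemize}
\item[(S)] For $T \in \tort$ and $z \colon Z' \to \F(T)$ with $Z' \in \zeros$, the pullback $T' = T \times_{\F(T)} Z'$ lies in $\tort$, and its projection onto $Z'$ is $\eta_{T'}$.
\item[(P)] The pullback of a split epimorphism along an arrow inverted by $\Z$ is sent by $\F$ to a pullback.
\item[(M')] $\F(\T(A)) \cong \Z(\F(A))$ for every object $A$.
\end{itemize}
\end{defi}

The category $\cat$ is \emph{protomodular} \cite{Bourn} if, for every $v \colon V \to A$, a morphism $\varphi$ of split epimorphisms over $A$ is invertible as soon as its pullback $v^*(\varphi)$ is. In \cite{CM1} the definition is given in its standard equivalent form, in terms of jointly extremal epimorphic pairs; see \cite[Section 3.1]{BB}. (That form gives ours at once. If $v^*(\varphi)$ is invertible, it shows that both $\varphi$ and the diagonal of the kernel pair of $\varphi$ are extremal epimorphisms, so $\varphi$ is invertible.)

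Finally, let $\Gamma$ be the Galois structure given by the reflector $\F$ and the classes of all arrows. An arrow $f \colon A \to B$ is:
\begin{itemize}
\item[(a)] a \emph{trivial extension} if the naturality square $\eta_B f = \F(f) \eta_A$ is a pullback;
\item[(b)] a \emph{central extension} if its pullback along some effective descent morphism is a trivial extension;
\item[(c)] a \emph{normal extension} if it is an effective descent morphism and the projections of its kernel pair are trivial extensions.
\end{itemize}
Here $p$ is an effective descent morphism when the pullback functor $p^*$ between slice categories is monadic. In a Barr-exact category this says that $p$ is a regular epimorphism.

\section{Torsion Theories and Central Extensions} \label{central}

We start with the step that is specific to the non-pointed context.

\begin{prop} \label{invariance}
Suppose that Condition (S) holds, and let $g$ be the pullback of $f \colon A \to B$ along any arrow $p \colon E \to B$. Then $K[f] \in \torf$ if and only if $K[g] \in \torf$.
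\end{prop}

\begin{proof}
Since $p \varepsilon_E = \varepsilon_B \Z(p)$, pasting pullbacks gives
\begin{equation} \label{kernels}
K[g] = \Z(E) \times_{\Z(B)} K[f].
\end{equation}
As $\torf$ contains $\zeros$ and is closed under limits, $K[f] \in \torf$ implies $K[g] \in \torf$.

Conversely, assume $K[g] \in \torf$, and let $t \colon T \to K[f]$ be the torsion part of $K[f]$. Since $\Z(B) \in \torf$, the composite $T \to K[f] \to \Z(B)$ can be written as $b \eta_T$. Put $Z' = \Z(\F(T) \times E)$. The two product projections give the arrows $z$ and $w$ in the diagram
\[\begin{tikzcd}
T' \arrow[r, "\chi"] \arrow[d, "q"'] \arrow[dr, phantom, "\lrcorner", very near start] & Z' \arrow[r, "w"] \arrow[d, "z"] & \Z(E) \arrow[d, "\Z(p)"] \\
T \arrow[r, "\eta_T"'] & \F(T) \arrow[r, "b"'] & \Z(B),
\end{tikzcd}\]
where the left-hand square is defined as a pullback. The right-hand square lies in the posetal category $\zeros$ by Lemma \ref{basic}(d), so it commutes. By \eqref{kernels}, the pair $(w\chi, tq)$ is then an arrow $T' \to K[g]$. This arrow is null, because $T' \in \tort$ by Condition (S). Hence $tq$ is null. Now $q$ is a regular epimorphism, being a pullback of $z$ (Lemma \ref{basic}(a)). So $t$ is null and $K[f] \in \torf$, by Lemma \ref{basic}(b) and (e).
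\end{proof}

The second step is the argument for split epimorphisms of \cite{EG, CM1}.

\begin{lem} \label{split}
Suppose that $\cat$ is protomodular and that Condition (P) holds. A split epimorphism $g \colon R \to A$ with $K[g] \in \torf$ is a trivial extension.
\end{lem}

\begin{proof}
In the diagram
\[\begin{tikzcd}
{K[g]} \arrow[r] \arrow[d] \arrow[dr, phantom, "\lrcorner", very near start] & R \arrow[r, "\eta_R"] \arrow[d, "g"] & \F(R) \arrow[d, "\F(g)"] \\
\Z(A) \arrow[r, "\varepsilon_A"'] & A \arrow[r, "\eta_A"'] & \F(A)
\end{tikzcd}\]
the objects $K[g]$ and $\Z(A)$ lie in $\torf$, so the outer rectangle is the image under $\F$ of the left-hand square. Since $\Z$ inverts $\varepsilon_A$, the rectangle is a pullback by (P). Thus the comparison $R \to A \times_{\F(A)} \F(R)$, a morphism of split epimorphisms over $A$, becomes invertible when pulled back along $\varepsilon_A$. By protomodularity it is invertible.
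\end{proof}

We can now prove the theorem. The statement of \cite[Theorem 4.17]{CM1} is the case in which $\cat$ is Barr-exact and (M') is assumed as well.

\begin{teo} \label{main}
Let $(\tort, \torf)$ be a torsion theory satisfying (S) and (P) in a regular protomodular category with a class of zero objects. For an effective descent morphism $f$, the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is a normal extension for $\Gamma$;
\item[(b)] $f$ is a central extension for $\Gamma$;
\item[(c)] $K[f] \in \torf$.
\end{itemize}
\end{teo}

\begin{proof}
(a)$\implies$(b) Pull $f$ back along itself.

(b)$\implies$(c) Let $g$ be a pullback of $f$ which is a trivial extension. Then $g$ is also a pullback of $\F(g)$, and $K[\F(g)]$ lies in $\torf$, being a limit of objects of $\torf$. Proposition \ref{invariance} gives first $K[g] \in \torf$, and then $K[f] \in \torf$.

(c)$\implies$(a) The projections of the kernel pair of $f$ are pullbacks of $f$, so their $\zeros$-kernels lie in $\torf$ by Proposition \ref{invariance}. They are split epimorphisms, hence trivial extensions by Lemma \ref{split}.
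\end{proof}

\begin{oss}
In the proof of (b)$\implies$(c), the arrow along which $f$ is pulled back was arbitrary. So an effective descent morphism is normal as soon as any one of its pullbacks is a trivial extension. Moreover, of Condition (S) we only used the requirement $T' \in \tort$.
\end{oss}

\section{Remarks on the Conditions} \label{conditions}

\subsection{Condition (M') is redundant}
Condition (M') played no part above. In the context of \cite[Theorem 4.17]{CM1} it actually follows from the other hypotheses. To prove this, we use the fact that reflexive relations in a finitely complete protomodular category are equivalence relations \cite[Section 3.1]{BB}.

\begin{prop}
If $\cat$ is Barr-exact and protomodular, then (S) and (P) imply (M').
\end{prop}

\begin{proof}
Fix an object $A$, put $T = \T(A)$, and let $(R, \pi_1, \pi_2)$ be the kernel pair of $\eta_A$, with diagonal $\Delta$. We first show that $\F(\pi_1)$ is invertible. The equalizer $S \subseteq R$ of $\eta_R$ and $\eta_R \Delta \pi_1$ is a reflexive relation on $A$, hence the kernel pair of some arrow $c$. Since $\varepsilon_A$ factors through $t_A$, there is an arrow $\Z(A) \to \F(T)$. Let $T' = T \times_{\F(T)} \Z(A)$, with projections $q$ and $\chi$. As before, $T' \in \tort$ and $q$ is a regular epimorphism.

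Any two parallel arrows from $T'$ to an object of $\torf$ coincide, because they factor through $\eta_{T'}$ and there is at most one arrow from an object of $\zeros$ to a given object. Therefore $(\varepsilon_A \chi, t_A q) \colon T' \to A \times A$ factors through $R$, and then through $S$. So $c t_A q = c \varepsilon_A \chi$ is null, whence $c t_A$ is null and $c$ factors through $\eta_A$. This gives $S = R$. It follows that $\F(\Delta) \F(\pi_1)$ is the identity, and $\F(\pi_1)$ is invertible.

By (P), $\F$ then inverts the projection $K[\pi_1] \to \Z(A)$. By \eqref{kernels}, this projection is the composite
\[ \Z(A) \times_{\Z(\F(A))} T \xrightarrow{\ e\ } \Z(A) \times_{\Z(\F(A))} \F(T) \xrightarrow{\ y\ } \Z(A), \]
where $e$ is a pullback of the regular epimorphism $\eta_T$, and the middle object lies in $\torf$. Thus $\F(e)$ is a regular epimorphism and $y \F(e)$ is invertible, so $y$ is invertible. But $y$ is the pullback of $\F(T) \to \Z(\F(A))$ along the regular epimorphism $\Z(\eta_A)$, and in a regular category such pullbacks reflect isomorphisms.
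\end{proof}

\subsection{Condition (S) cannot be omitted}
Let $k$ be a field and $\cat$ the variety of pairs $(V,v)$, where $V$ is a $k$-vector space and $v \in V$. It is Barr-exact and protomodular. Up to isomorphism, its zero objects are $(k,1)$ and $0 = (0,0)$, and $\Z(V,v) = (kv,v)$. Let $\tort$ consist of the zero objects and the pairs $(V,0)$, and let $\torf$ consist of the zero objects and the pairs $(V,v)$ with $v \neq 0$.

The only object of $\torf$ receiving an arrow from a pair $(V,0)$ is $0$. It follows that $(\tort, \torf)$ is a torsion theory satisfying (M'), with sequences
\[ (V,0) \xrightarrow{\ id\ } (V,0) \longrightarrow 0 \qquad \text{and} \qquad (kv,v) \longrightarrow (V,v) \xrightarrow{\ id\ } (V,v) \quad (v \neq 0). \]
In a pullback of a split epimorphism along an arrow inverted by $\Z$, the four base points are either all zero or all non-zero. The functor $\F$ collapses the square to $0$ in the first case and leaves it unchanged in the second, so (P) holds.

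Now take $f \colon (k,0) \to 0$. Its pullback along the surjection $(k,1) \to 0$ is an arrow of $\torf$, so $f$ is a central extension. However, $K[f] = (k,0)$ is not in $\torf$. Nor is $f$ normal, since its kernel pair projections are inverted by $\F$ without being invertible. Hence Theorem \ref{main} fails without (S), even in the presence of (M').

\end{document}
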